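\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}

\begin{document}

\title[Sharp averaging rates under strong multiplicative noise]
{Sharp averaging rates for slow-fast SPDEs with strong multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

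\begin{abstract}
We determine how the rates in the averaging principle for slow-fast SPDEs depend on the strength of the multiplicative noise in the fast equation, measured by a moment index $\kappa>1$. For Lipschitz coefficients and $p<\kappa$, the pathwise $L^p$ error is at most of order $\ve^{1/2}$, $(\ve|\log\ve|)^{1/2}$ or $\ve^{1-1/\kappa}$, according as $\kappa>2$, $\kappa=2$ or $\kappa<2$. At $p=\kappa>2$ the order is $\min\{1/2,1-2/\kappa\}$, and for all other $p$ convergence can fail. Under second order regularity and a two-point form of the moment condition, the weak rates are $\ve$, $\ve|\log\ve|^2$ and $\ve^{\kappa-1}|\log\ve|$. One smooth example attains all these rates. The main tool is a truncated Poisson equation for the coupled system.
\end{abstract}

\maketitle

\section{Introduction}

We consider the following system in a separable Hilbert space $H$:
\begin{equation}\label{sys}
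\left\{\begin{aligned}
dX^\ve_t&=[AX^\ve_t+F_1(X^\ve_t,Y^\ve_t)]dt+G_1(X^\ve_t)dW^1_t,& X^\ve_0&=x,\\
dY^\ve_t&=\frac1\ve[AY^\ve_t+F_2(X^\ve_t,Y^\ve_t)]dt+\frac1{\sqrt\ve}G_2(X^\ve_t,Y^\ve_t)dW^2_t,& Y^\ve_0&=y.
\end{aligned}\right.
\end{equation}
Here $A$ is negative and selfadjoint, and $W^1,W^2$ are independent cylindrical Wiener processes. As $\ve\to0$, the slow component $X^\ve$ approaches the solution $\bar X$ of an averaged equation. We are interested in the size of the error.

Time discretization, which goes back to Khasminskii \cite{K}, was used for SPDEs by Cerrai \cite{C} to prove convergence. For a slow equation without noise, Br\'ehier \cite{B1} reached every strong order below $1/2$ and every weak order below $1$.

The orders $1/2$ and $1$ themselves were later obtained through Poisson equations, in the spirit of \cite{PV}. See Br\'ehier \cite{B2} for an autonomous fast component, R\"ockner, Xie and Yang \cite{RXY} and de Feo \cite{dF} for additive noise, and Xie and Yang \cite{XY} for the weak order in reaction-diffusion systems.

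The closest work is that of Ge, Sun and Xie \cite{GSX}, who treat \eqref{sys}. They assume three derivatives of the coefficients, a smoothing property of $G_1$, sublinear growth of $G_2$ in $y$, and
\begin{equation}\label{theta}
\theta:=2\lambda_1-2L_{F_2}-L_{G_2}^2>0 .
\end{equation}
Here $\lambda_1$ is the first eigenvalue of $-A$, and $L_{F_2},L_{G_2}$ are Lipschitz constants in $y$. They prove strong order $1/2$, and weak order $1$ when $G_1$ is constant. For $G_2$ of linear growth, \cite[Remark 2.2]{GSX} asks for $2\lambda_1-2L_{F_2}>(3p-1)L_{G_2}^2$ in the $L^p$ estimate and for $\lambda_1-L_{F_2}>L_{G_2}^2$ in the weak estimate.

Some restriction is necessary, because noise of linear growth creates polynomial tails \cite{Ke,Du}. Thompson, Kuske and Monahan \cite{TKM} studied the resulting stable behaviour for a scalar linear fast process, and B\'ethencourt \cite{Be} proved stable limit theorems for additive functionals of scalar diffusions. For systems driven by $\alpha$-stable noise the strong order is $1-1/\alpha$ \cite{SX,YY}. We know of no corresponding sharp error bounds for the coupled Wiener-driven system \eqref{sys}.

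Our aim is to find these bounds for every noise strength. We attach to the fast equation an index $\kappa>1$. Under \eqref{theta} one may take $\kappa=2+\theta/L_{G_2}^2$, while $\kappa\le2$ covers systems for which \eqref{theta} fails and the fast invariant measure has infinite variance. We obtain the following rates, none of which can be improved.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
&\kappa>2&\kappa=2&1<\kappa<2\\ \hline
\text{strong, }L^p,\ p<\kappa&\ve^{1/2}&(\ve|\log\ve|)^{1/2}&\ve^{1-1/\kappa}\\
\text{strong, }L^\kappa&\ve^{\min\{1/2,\,1-2/\kappa\}}&\text{may fail}&\text{may fail}\\
\text{strong, }L^p,\ p>\kappa&\text{may fail}&\text{may fail}&\text{may fail}\\
\text{weak}&\ve&\ve|\log\ve|^2&\ve^{\kappa-1}|\log\ve|
\end{array}
\]
The strong bounds need only Lipschitz coefficients and $x,y\in H$, and the supremum in time is inside the expectation. The weak bounds allow multiplicative noise in both equations and test functions of the whole path. In particular, \eqref{theta} alone is enough dissipativity for weak order $1$, and it cannot be relaxed to $\theta\ge0$.

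Section \ref{s2} contains the assumptions and results. Section \ref{s3} treats the fast equation and the truncated Poisson equation. The strong and weak rates are proved in Sections \ref{s4} and \ref{s5}, and their optimality in Section \ref{s6}. Three a priori estimates are deferred to the appendix.

Positive constants $c,C$ may depend on $T$, $\lambda_1$, the fixed exponents and the constants in the assumptions. They never depend on $\ve,x,y$. We write $a\lesssim b$ for $a\le Cb$. Throughout, $\ve\le\ve_0$, where $\ve_0>0$ has the same dependence as $C$.

\section{Notations and main results}\label{s2}

\subsection{Notation and assumptions}
Let $Ae_k=-\lambda_ke_k$, where $(e_k)$ is an orthonormal basis and $0<\lambda_k\uparrow\infty$. Put $H^s=\mathscr D((-A)^{s/2})$ and $\|z\|_s=|(-A)^{s/2}z|$. The symbol $|\cdot|$ denotes any Hilbert norm, including the Hilbert--Schmidt norm, and $\|\cdot\|_{L^p}$ is the norm of $L^p(\Omega)$. The filtration $(\sF_t)$ is generated by $W^1,W^2$, and $\tE=\EE[\,\cdot\,|W^1]$. Errors are measured by
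\[
\cN(Z)=\sup_{t\le T}\Big(|Z_t|^2+2\int_0^t\|Z_s\|_1^2ds\Big)^{1/2}\ \ge\ \sup_{t\le T}|Z_t| .
\]
For $z\in H^1$, $f\in H$ and a Hilbert--Schmidt operator $g$, set
\[
Q_q(z,f,g)=-2\|z\|_1^2+2\langle f,z\rangle+|g|^2+(q-2)\frac{|g^*z|^2}{|z|^2},
\]
where the last term is $0$ if $z=0$. This is the $q$-dependent coercivity expression of Gnann, Hoogendijk and Veraar \cite{GHV}. For $y-y'\in H^1$ we abbreviate
\[
Q_q(x;y,y')=Q_q\big(y-y',\,F_2(x,y)-F_2(x,y'),\,G_2(x,y)-G_2(x,y')\big).
\]
Fix $\kappa>1$. The strong results use two assumptions.

\medskip\noindent\textbf{H1.} \emph{The maps $F_1,F_2$ take values in $H$, and $G_1,G_2$ in the Hilbert--Schmidt operators on $H$. All four are $L$-Lipschitz and have norm at most $L$ at the origin.}

\medskip\noindent\textbf{H2.} \emph{There is $c_0>0$ such that, whenever the left sides are defined,}
\begin{align}
Q_1(x;y,y')&\le-2c_0|y-y'|^2,\label{mean}\\
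Q_\kappa(y,F_2(x,y),G_2(x,y))&\le L(1+|x|)(1+|x|+|y|).\label{onept}
\end{align}
The weak result uses two more.

\medskip\noindent\textbf{H3.} \emph{$Q_\kappa(x;y,y')\le0$ whenever $y-y'\in H^1$.}

\medskip\noindent\textbf{H4.} \emph{There is $\delta\in(0,1)$ such that each $F\in\{F_1,F_2,G_1,G_2\}$ satisfies
\[
|F(u+h+k)-F(u+h)-F(u+k)+F(u)|\le L|h|\,\|k\|_\delta
\]
for $u,h\in H\times H$ and $k\in H^\delta\times H^\delta$. Moreover $|(-A)^{1/2}G_1(x)|\le L(1+\|x\|_1)$.}

\begin{remark}\label{r1}
If $|g|\lesssim|z|$ and $|f'|+|g'|\lesssim\rho$, then
\begin{equation}\label{pert}
Q_q(z,f+f',g+g')\le Q_q(z,f,g)+C\rho(|z|+\rho).
\end{equation}
Taking $y'=0$, we see that H3 implies \eqref{onept} after enlarging $L$. Also
\[
Q_q(x;y,y')\le\big(-\theta+(q-2)_+L_{G_2}^2\big)|y-y'|^2 .
\]
So \eqref{theta} gives H2 and H3 with $\kappa=\kappa_*:=2+\theta/L_{G_2}^2>2$. If in addition $|G_2(x,y)|\lesssim1+|x|+|y|^\zeta$ with $\zeta<1$, as in \cite{GSX}, then Young's inequality gives H2 for every $\kappa$.
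\end{remark}

\begin{remark}
Assumption H4 follows from the second derivative bounds in A3 of \cite{GSX} and the condition on $G_1$ in their A2 or A5. It also covers multiplicative noise of Nemytskii type. Let $A$ be the Dirichlet Laplacian on $L^2(0,1)$, and let $F_i=f_i(x,y)$, $G_1e_k=g_1(x)\varphi_k$, $G_2e_k=g_2(x,y)\varphi_k$. If $f_i,g_i$ have bounded first and second derivatives and $\sum_k\|\varphi_k\|_1^2<\infty$, then H1 and H4 hold for any $\delta\in(1/2,1)$, since $H^\delta\subset L^\infty$.
\end{remark}

Under H1 the system has a unique mild solution, with all moments finite for fixed $\ve$. It is also a variational solution, so It\^o's formula applies to squared norms \cite[Theorem 4.2.5]{LR}.

\subsection{Main results}
We show in Section \ref{s3} that the frozen equation
\begin{equation}\label{frozen}
dY_t=[AY_t+F_2(x,Y_t)]dt+G_2(x,Y_t)dW^2_t
\end{equation}
has a unique invariant measure $\mu^x$, and that $\bar F_1(x)=\int F_1(x,y)\mu^x(dy)$ is Lipschitz. Let $\bar X$ solve
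\[
d\bar X_t=[A\bar X_t+\bar F_1(\bar X_t)]dt+G_1(\bar X_t)dW^1_t,\qquad\bar X_0=x .
\]
Define
\[
r_\kappa(\ve)=\begin{cases}\ve^{1/2},&\kappa>2,\\(\ve|\log\ve|)^{1/2},&\kappa=2,\\ \ve^{1-1/\kappa},&\kappa<2,\end{cases}
\qquad
w_\kappa(\ve)=\begin{cases}\ve,&\kappa>2,\\ \ve|\log\ve|^2,&\kappa=2,\\ \ve^{\kappa-1}|\log\ve|,&\kappa<2.\end{cases}
\]

\begin{theorem}[Strong convergence]\label{T1}
Assume H1 and H2. For $x,y\in H$, $T>0$ and $1\le p<\kappa$,
\begin{equation}\label{strong}
\|\cN(X^\ve-\bar X)\|_{L^p}\le C(1+|x|+|y|)\,r_\kappa(\ve).
\end{equation}
If $\kappa>2$, then also
\begin{equation}\label{endpoint}
\|\cN(X^\ve-\bar X)\|_{L^\kappa}\le C(1+|x|+|y|)\,\ve^{\min\{1/2,\,1-2/\kappa\}}.
\end{equation}
\end{theorem}

\begin{remark}
By Remark \ref{r1}, this contains \cite[Theorems 2.4 and 2.6]{GSX} for all $p$, without their A3, A4 or any extra regularity of $G_1$ and $x$. Under H1 and \eqref{theta} alone, order $1/2$ holds in $L^p$ as soon as $2\lambda_1-2L_{F_2}>(p-1)L_{G_2}^2$, and also in the case of equality if $p\ge4$.
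\end{remark}

\begin{theorem}[Weak convergence]\label{T2}
Assume H1--H4. Let $x\in H^\eta$ with $\eta\in(0,1)$, $y\in H$ and $T>0$. Then
\begin{equation}\label{weak}
\EE\sup_{t\le T}|\tE X^\ve_t-\bar X_t|\le C(1+\|x\|_\eta+|y|)^2\,w_\kappa(\ve).
\end{equation}
If $\Phi:C([0,T];H)\to\mathbb R$ has a bounded and Lipschitz Fr\'echet derivative, then $\EE|\tE\Phi(X^\ve)-\Phi(\bar X)|$, and hence $|\EE\Phi(X^\ve)-\EE\Phi(\bar X)|$, obeys the same bound. The constant then depends also on these two bounds for $D\Phi$.
\end{theorem}

\begin{remark}
With $\kappa=\kappa_*$ and $\Phi(X)=\phi(X_t)$, this contains \cite[Theorem 2.9]{GSX}. Third derivatives, additivity of the slow noise and sublinearity of $G_2$ are not needed. We do not claim that the conditions on $x$ and on $(-A)^{1/2}G_1$ are necessary.
\end{remark}

\begin{theorem}[Optimality]\label{T3}
For each $\kappa>1$ there are a system with smooth coefficients satisfying H1--H4, an initial value with $x=0$, and a test function $\phi$ with bounded derivatives of all positive orders, such that for every $T>0$ and small $\ve$:
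\begin{enumerate}
\item[(i)] $\EE|X^\ve_T-\bar X_T|\ge c\,r_\kappa(\ve)$;
\item[(ii)] $|\EE\phi(X^\ve_T)-\EE\phi(\bar X_T)|\ge c\,w_\kappa(\ve)$;
\item[(iii)] $\|X^\ve_T-\bar X_T\|_{L^\kappa}\ge c\,\ve^{1-2/\kappa}$, and $\|X^\ve_T-\bar X_T\|_{L^p}\ge e^{c/\ve}$ for each $p>\kappa$.
\end{enumerate}
In this system $2+\theta/L_{G_2}^2=\kappa$.
\end{theorem}

\subsection{Idea of proof}
From now on we drop the superscript $\ve$ and write
\begin{gather*}
U=(X,Y),\qquad D=X-\bar X,\qquad b=F_1-\bar F_1,\\
\Theta_t=1+|X_t|+|Y_t|,\qquad \cS^2=\Theta_0^2+\int_0^T\Theta_t^2dt.
\end{gather*}

\textbf{Step 1 (Removing the semigroup).} We use an explicit form of the dilation argument of Hausenblas and Seidler \cite{HS}. Define $J_s:H\to L^2(0,\infty;H)$ by
\[
(J_sv)(r)=\sqrt2\,(-A)^{1/2}e^{(r-s)A}v\,1_{\{r>s\}}.
\]
These maps are linear isometries, strongly continuous in $s$. To a mild solution of $dZ=(AZ+f)dt+g\,dW^1$ we associate its \emph{lift}
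\[
\mathbf Z_t=J_0Z_0+\int_0^tJ_sf_sds+\int_0^tJ_sg_sdW^1_s .
\]
By Fubini's theorem in each coordinate, $\mathbf Z_t(r)=\sqrt2(-A)^{1/2}e^{(r-t)_+A}Z_{r\wedge t}$. Hence $|\mathbf Z_t|^2=|Z_t|^2+2\int_0^t\|Z_s\|_1^2ds$ and $\cN(Z)=\sup_{t\le T}|\mathbf Z_t|$. In particular, with $I_t=\int_0^tJ_sb(U_s)ds$,
\begin{equation}\label{lift}
\mathbf D_t=I_t+\int_0^tJ_s[\bar F_1(X_s)-\bar F_1(\bar X_s)]ds+\int_0^tJ_s[G_1(X_s)-G_1(\bar X_s)]dW^1_s .
\end{equation}

\textbf{Step 2 (Strong rates).} We approximate $I$ by a martingale, as in Gordin's method \cite{Go}. The corrector is built from the semigroup of the whole system and is cut off at time $\sqrt\ve$. This gives $\|\cN(D)\|_{L^p}\lesssim\sqrt\ve\,\|\cS\|_{L^p}$ for all $p\ge1$. The different rates are the different sizes of $\cS$, which we find with a Lyapunov function that is still effective at the exponent $\kappa$.

\textbf{Step 3 (Weak rates).} We apply $\tE$ to \eqref{lift}. The term $\tE I$ is split over dyadic time lags, in a way reminiscent of stochastic sewing \cite{Le}. On each lag $X$ is close to a Brownian path, whose symmetry cancels the contribution of order $\sqrt\ve$. The other terms are governed by the regularity of $\bar F_1$, which is limited by $\kappa$.

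\section{The Poisson equation}\label{s3}

In this section H1 and H2 are in force.

\subsection{The fast equation and the frozen equation}
Let $(\sG_t)$ be a filtration for which $W^2$ is a Wiener process, for instance $\sF_t$ or $\sigma(W^1)\vee\sF_t$. Consider a solution of
\[
dZ=\ve^{-1}(AZ+f)dt+\ve^{-1/2}g\,dW^2 .
\]
We say that a progressive process $\rho\ge0$ \emph{controls} $Z$ if, almost everywhere,
\[
|g|\le C(|Z|+\rho),\qquad Q_1(Z,f,g)\le-2c_0|Z|^2+C\rho(|Z|+\rho).
\]
It \emph{$\kappa$-controls} $Z$ if moreover $Q_\kappa(Z,f,g)\le C\rho(|Z|+\rho)$.

The \emph{fast equation with input $h$} is the second equation in \eqref{sys}, with an adapted process $h$ in place of $X$. By \eqref{pert}, its solution is $\kappa$-controlled by $1+|h|$. The difference of two solutions with inputs $h,h'$ is controlled by $|h-h'|$, and it is $\kappa$-controlled under H3. The next two lemmas also hold for $\ve=1$.

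\begin{lemma}\label{L1}
If $\rho$ controls $Z$, then for all $t\ge0$
\[
\EE|Z_t|\lesssim e^{-ct/\ve}\EE|Z_0|+\EE\Big(\frac1\ve\int_0^te^{-2c(t-s)/\ve}\rho_s^2ds\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $a>0$ be continuous, adapted and nondecreasing, and put $n=(|Z|^2+a^2)^{1/2}$. It\^o's formula gives
\begin{equation}\label{ito}
dn=\ve^{-1}\beta\,dt+\frac an\,da+dM,\qquad d\langle M\rangle=\ve^{-1}v\,dt,
\end{equation}
where $v=|g^*Z|^2/n^2$ and $2n\beta=Q_2-v$. For $q\ge1$,
\begin{equation}\label{drift}
2n\beta+(q-1)v=Q_2+(q-2)v\le Q_q+|g|^2a^2/n^2\le Q_q+C(a^2+\rho^2).
\end{equation}
Take $c=c_0/2$ and replace $(Z,\rho)$ by $e^{ct/\ve}(Z,\rho)$. The control property persists with $c$ in place of $c_0$. For this new pair choose $a_t^2=a_0^2+\ve^{-1}\int_0^t\rho_s^2ds$. By \eqref{drift} with $q=1$ we have $\beta\le-cn/2+C(a+\rho^2/a)$. Since $\ve^{-1}(\rho^2/a)\,dt=2\,da$,
\[
dn\le\ve^{-1}(-cn/2+Ca)dt+C\,da+dM .
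\]
As $a$ is nondecreasing, variation of constants and localization give $\EE n_t\le\EE n_0+C\EE a_t$. Let $a_0\to0$ and undo the rescaling.
\end{proof}

Put $\psi(u)=\min\{u,u^2\}$. For $\kappa<2$ define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(u)=(\kappa-1)\int_1^\infty\min\{1,uz\}z^{-\kappa}dz .
\]
Then $\varphi$ is convex and increasing, and direct computation gives
\begin{equation}\label{phi}
\varphi'(u)\lesssim\min\{1,u^{\kappa-1}\},\qquad\varphi'(u)-\frac{u\varphi''(u)}{\kappa-1}=\min\{1,u\}.
\end{equation}

\begin{lemma}\label{L2}
Let $\rho$ $\kappa$-control $Z$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\rho\le a$, where $a>0$ is $\sG_0$-measurable and constant in time;
\item[(b)] $Z=Y$ and $\rho=a=(1+|X|^2)^{1/2}$.
\end{enumerate}
There is a constant $K$ such that $N=(|Z|^2+a^2)^{1/2}+Ka$ satisfies, uniformly in $q\in[1,\kappa]$,
\begin{equation}\label{Nq}
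dN^q\le\ve^{-1}\big(-c(\kappa-q)N^q+Ca^q\big)dt+C_*N^qdt+dM^{(q)}.
\end{equation}
Here $M^{(q)}$ is a local martingale with $d\langle M^{(q)}\rangle\lesssim\ve^{-1}N^{2q}dt$, and $C_*=0$ in case (a). In case (a) with $\kappa<2$, for each $\lambda>0$ and up to a local martingale,
\begin{equation}\label{Nphi}
d\varphi(\lambda N)\le\ve^{-1}\big(-c\,\psi(\lambda N)+C\min\{\lambda a,(\lambda a)^\kappa\}\big)dt .
\end{equation}
If $\rho\le a$ holds only up to a stopping time, so do the conclusions.
\end{lemma}

\begin{proof}
Consider case (a). By \eqref{drift} with $q=1$ and $q=\kappa$,
\[
\beta\le-c_0n+C_1a,\qquad\beta+\frac{(\kappa-1)v}{2n}\le C_1a .
\]
Take $K=2C_1/c_0$ and put $\beta'=\beta+(\kappa-1)v/(2N)$. If $N\ge2Ka$, then $n\ge N/2$ and $n\ge Ka$. Hence $\beta\le-c_0N/4$, and
\[
\beta'=\frac nN\Big(\beta+\frac{(\kappa-1)v}{2n}\Big)+\frac{Ka}N\beta\le C_1a-\frac{c_0K}2a=0 .
\]
Therefore, everywhere,
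\[
\beta\le-cN+Ca1_{\{N\le2Ka\}},\qquad\beta'\le Ca1_{\{N\le2Ka\}},\qquad v\lesssim N^2 .
\]
The drift of $N^q$ equals $\ve^{-1}qN^{q-1}[(\kappa-q)\beta+(q-1)\beta']/(\kappa-1)$, which gives \eqref{Nq}. By \eqref{phi}, the drift of $\varphi(\lambda N)$ equals
\[
\frac\lambda\ve\Big[\min\{1,\lambda N\}\,\beta+\frac{\lambda N\varphi''(\lambda N)}{\kappa-1}\,\beta'\Big].
\]
The two weights are nonnegative and sum to $\varphi'(\lambda N)$. This gives \eqref{Nphi}.

In case (b), $a$ is a semimartingale driven by $W^1$. Its drift is at most $CN$, and its bracket has density at most $Ca^2$. We have $0\le\partial_aN\le K+1$ and $0\le\partial_a^2N\le1/a$. So the motion of $a$ adds to $N$ a drift at most $CN$ and an orthogonal martingale with bracket density at most $CN^2$. This accounts for the term $C_*N^q$.
\end{proof}

In case (a), with $\ve=1$ and $a$ deterministic, \eqref{Nq} gives for $1\le q<\kappa$
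\begin{equation}\label{Lq}
\EE|Z_t|^q\lesssim e^{-c(\kappa-q)t}\EE|Z_0|^q+\frac{a^q}{\kappa-q}.
\end{equation}

For the solution $Y^{x,y}$ of \eqref{frozen} started at $y$, Lemma \ref{L1} yields
\[
\EE|Y^{x,y}_t-Y^{x',y'}_t|\lesssim e^{-ct}|y-y'|+|x-x'|,\qquad\EE|Y^{x,y}_t|\lesssim e^{-ct}|y|+1+|x| .
\]
Extend $W^2$ to negative times. The solutions started at $0$ at time $-n$ then converge at time $0$, in $L^1$, to a limit $\xi(x)$. The law $\mu^x$ of $\xi(x)$ is the unique invariant measure, and the solutions started from $\xi(x)$, $x\in H$, are jointly stationary. Moreover
\begin{equation}\label{xi}
\EE|\xi(x)|\lesssim1+|x|,\qquad\EE|\xi(x)-\xi(x')|\lesssim|x-x'| .
\end{equation}
Thus $\bar F_1$ and $b$ are Lipschitz, $\|\cN(\bar X)\|_{L^p}\lesssim1+|x|$ for each $p$, and
\begin{equation}\label{erg}
|\EE b(x,Y^{x,y}_t)|\lesssim e^{-ct}(1+|x|+|y|).
\end{equation}

\subsection{The truncated Poisson equation}
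Let $P_t$ be the transition semigroup of $U$. Put $\tau=\sqrt\ve$ and
\[
\Psi_t(u)=\int_0^\tau J_{t+s}P_sb(u)\,ds .
\]
If $J$ were absent, $\Psi$ would solve $-\mathscr L\Psi=b-P_\tau b$, where $\mathscr L$ is the generator of $U$. We use only the martingale form of this identity.

\begin{proposition}\label{P1}
For $x,y,x',y'\in H$ and $t\ge0$,
\begin{gather}
|\Psi_t(x,y)|\lesssim\sqrt\ve(1+|x|)+\ve|y|,\label{Psi1}\\
|\Psi_t(x,y)-\Psi_t(x',y')|\lesssim\sqrt\ve|x-x'|+\ve|y-y'|,\label{Psi2}\\
|P_\tau b(x,y)|\lesssim\sqrt\ve(1+|x|+|y|).\label{Psi3}
\end{gather}
Moreover,
\begin{equation}\label{mart}
M_t=I_t+\Psi_t(U_t)-\int_0^tJ_{r+\tau}P_\tau b(U_r)dr
\end{equation}
is a continuous square integrable martingale with $d\langle M\rangle_t\lesssim\ve\Theta_t^2dt$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Since $b$ is Lipschitz, \eqref{Psi1} and \eqref{Psi2} follow by integrating the bounds of Lemma \ref{A2} over $[0,\tau]$.

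\textbf{Step 2.} To prove \eqref{Psi3}, let $X^\circ$ solve $dX^\circ=AX^\circ dt+G_1(X^\circ)dW^1$ with $X^\circ_0=x$. Lemmas \ref{A1} and \ref{A2} give $\EE\sup_{s\le\tau}|X_s-X_s^\circ|\lesssim\tau\Theta_0$. The operator norm of $(e^{lA}-I)e^{sA}$ is at most $\min\{1,l/s\}\le2l/(l+s)$, and $\int_0^\infty\min\{1,l/s\}^2ds=2l$. The mild formula therefore yields
\[
\EE|X^\circ_\tau-X^\circ_{\tau-l}|^2\lesssim(1+|x|)^2(l+l^2/\tau^2),\qquad0\le l\le\tau .
\]
Work in the filtration $\sigma(W^1)\vee\sF_t$. Let $Y^\circ$ solve the fast equation with the constant input $X^\circ_\tau$ and $Y_0^\circ=y$. By Lemma \ref{L1} with $\rho_s=|X_s-X^\circ_\tau|$,
\[
\EE|Y_\tau-Y^\circ_\tau|\lesssim\Theta_0\big(\tau+(\ve+\ve^2/\tau^2)^{1/2}\big)\lesssim\sqrt\ve\,\Theta_0 .
\]
Conditioning on $W^1$ and using \eqref{erg}, we get $|\EE b(X_\tau^\circ,Y^\circ_\tau)|\lesssim e^{-c\tau/\ve}\Theta_0$. Since $b$ is Lipschitz, \eqref{Psi3} follows.

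\textbf{Step 3.} By the Markov property, $I_t+\Psi_t(U_t)=\EE[I_{t+\tau}|\sF_t]$ and $P_\tau b(U_r)=\EE[b(U_{r+\tau})|\sF_r]$. Hence $M$ is a martingale. It is continuous and square integrable by \eqref{Psi1}--\eqref{Psi3}.

Let $0<l\le\ve$. The Lipschitz condition gives $\EE[\Theta_s^2|\sF_t]\lesssim\Theta_t^2$ for $s\in[t,t+l]$. A conditional variance is at most the mean square distance to any $\sF_t$-measurable variable. We compare $\Psi_{t+l}(U_{t+l})$ with $\Psi_{t+l}(e^{lA}X_t,e^{lA/\ve}Y_t)$. By \eqref{Psi2} and the mild formula,
\[
\EE[|M_{t+l}-M_t|^2|\sF_t]\lesssim(\ve\cdot l+\ve^2\cdot l/\ve+l^2)\Theta_t^2\lesssim\ve l\,\Theta_t^2 .
\]
Summing over fine partitions shows that $C\ve\int_0^t\Theta_s^2ds-\langle M\rangle_t$ is a submartingale. It is continuous and of finite variation, so it is nondecreasing.
\end{proof}

\section{Strong averaging convergence rate}\label{s4}

We first reduce the problem to an estimate of $\cS$. We write BDG for the Burkholder--Davis--Gundy inequality.

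\begin{lemma}\label{L3}
Uniformly for $p$ in bounded subsets of $[1,\infty)$,
\[
\|\cN(D)\|_{L^p}\lesssim\sqrt\ve\,\|\cS\|_{L^p}.
\]
\end{lemma}

\begin{proof}
By \eqref{lift} and Lemma \ref{A1}, it suffices to bound $\sup_{t\le T}|I_t|$. Proposition \ref{P1} and BDG give
\[
\big\|\sup_t|I_t|\big\|_{L^p}\lesssim\sqrt\ve\,\|\cS\|_{L^p}+\sqrt\ve\,\big\|\sup_t|X_t|\big\|_{L^p}+\ve\big\|\sup_t|Y_t|\big\|_{L^p}.
\]
Applying BDG to the lift of $X$ gives $\|\cN(X)\|_{L^p}\lesssim\|\cS\|_{L^p}$. Next, It\^o's formula gives
\[
\ve^2|Y_t|^2\le C\ve\cS^2+2\ve^{3/2}\int_0^t\langle Y_s,G_2(U_s)dW^2_s\rangle .
\]
The last term has bracket at most $C(\ve\sup_t|Y_t|)^2\,\ve\cS^2$. By BDG with exponent $p/2$ and Young's inequality, $\ve\|\sup_t|Y_t|\|_{L^p}\lesssim\sqrt\ve\|\cS\|_{L^p}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
\textbf{Step 1.} Take $N$ and $a$ from case (b) of Lemma \ref{L2}, so that $\Theta\lesssim N$. Put $\mathcal A_q=\Theta_0^q+\EE\cN(D)^q$, which is finite. Then $\EE\sup_{t\le T}a_t^q\lesssim\mathcal A_q$. We claim that, uniformly in $q\in[1,\kappa]$,
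\begin{equation}\label{mom}
\sup_{t\le T}\EE N_t^q+\ve\,\EE\sup_{t\le T}N_t^q\lesssim\frac{\mathcal A_q}{\kappa-q+\ve}.
\end{equation}
The first term is bounded by taking expectations in \eqref{Nq}, because
\[
\ve^{-1}\int_0^Te^{-c(\kappa-q)s/\ve}ds\lesssim(\kappa-q+\ve)^{-1}.
\]
For the second, BDG and $\langle M^{(q)}\rangle_T\lesssim\sup_tN_t^q\cdot\ve^{-1}\int_0^TN_t^qdt$ give
\[
\EE\sup_tN_t^q\lesssim N_0^q+\ve^{-1}\int_0^T\EE N_t^qdt .
\]

\textbf{Step 2 ($\kappa>2$).} For $2\le p<\kappa$, \eqref{mom} and Lemma \ref{L3} give $\EE\cN(D)^p\lesssim\ve^{p/2}\mathcal A_p$. For small $\ve$ the term $\EE\cN(D)^p$ in $\mathcal A_p$ can be absorbed. This proves \eqref{strong}.

For $p=\kappa$ we integrate \eqref{Nq} with $q=2$ and obtain
\[
\int_0^TN_t^2dt\lesssim\Theta_0^2+\sup_ta_t^2+\ve|M_T^{(2)}|,\qquad\ve^2\langle M^{(2)}\rangle_T\lesssim\ve\sup_tN_t^2\int_0^TN_t^2dt .
\]
By BDG with exponent $\kappa/2$, Young's inequality and \eqref{mom},
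\[
\|\cS\|_{L^\kappa}\lesssim\mathcal A_\kappa^{1/\kappa}+\sqrt\ve\,\big\|\sup_tN_t\big\|_{L^\kappa}\lesssim(1+\ve^{1/2-2/\kappa})\mathcal A_\kappa^{1/\kappa}.
\]
Since $\ve^{1/2}+\ve^{1-2/\kappa}\to0$, Lemma \ref{L3} and absorption prove \eqref{endpoint}.

\textbf{Step 3 ($\kappa\le2$).} For $1<q<\kappa$, Young's inequality gives
\[
\Big(\frac1\ve\int_0^TN_t^2dt\Big)^{q/2}\le\sup_tN_t^q+\frac1\ve\int_0^TN_t^qdt .
\]
So $\ve^{q/2}\EE\cS^q\lesssim\ve^{q-1}\mathcal A_q/(\kappa-q)$ by \eqref{mom}. Whenever $\ve^{q-1}/(\kappa-q)$ is below a fixed small constant, absorption yields, uniformly in $q$,
\begin{equation}\label{crude}
\EE\cN(D)^q+\ve^{q/2}\EE\cS^q\lesssim\frac{\ve^{q-1}}{\kappa-q}\,\Theta_0^q .
\end{equation}
For $\kappa=2$ take $q=2-1/|\log\ve|$. Then $\|\cN(D)\|_{L^q}\lesssim\Theta_0(\ve|\log\ve|)^{1/q}\le\Theta_0r_2(\ve)$, which proves \eqref{strong}.

\textbf{Step 4 ($\kappa<2$).} Here \eqref{crude} would lose a logarithm. Let $\sigma=T\wedge\inf\{t:|D_t|\ge\Theta_0\}$. In the filtration $\sigma(W^1)\vee\sF_t$, case (a) of Lemma \ref{L2} applies to $Y$ on $[0,\sigma]$ with $a=2\Theta_0+\sup_{t\le T}|\bar X_t|$. Let $N$ be the corresponding process. Use \eqref{Nphi} with $\lambda=1/R$, stopped when $N$ first reaches $R$. Since $N_0\lesssim a$ and $\varphi(u)\lesssim u^\kappa$, we get
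\[
\PP\Big(\sup_{t\le\sigma}N_t\ge R\,\Big|W^1\Big)+\PP\Big(\sup_{t\le\sigma}N_t<R,\ \frac1\ve\int_0^\sigma N_t^2dt>R^2\Big|W^1\Big)\lesssim\frac1\ve\Big(\frac aR\Big)^\kappa .
\]
Integrating this tail bound, for $p<\kappa$ we obtain
\[
\Big\|\Big(\frac1\ve\int_0^\sigma N_t^2dt\Big)^{1/2}\Big\|_{L^p}\lesssim\ve^{-1/\kappa}\|a\|_{L^p}.
\]
Thus $\sqrt\ve\|\cS1_{\{\sigma=T\}}\|_{L^p}\lesssim\Theta_0\ve^{1-1/\kappa}$.

Now fix $q\in(p,\kappa)$ with $(q-1)/p\ge(\kappa-1)/\kappa$. By \eqref{crude}, $\PP(\sigma<T)\lesssim\ve^{q-1}$. H\"older's inequality and \eqref{crude} give
\[
\sqrt\ve\,\|\cS1_{\{\sigma<T\}}\|_{L^p}\lesssim\Theta_0\,\ve^{(q-1)/q}\ve^{(q-1)(1/p-1/q)}\le\Theta_0\ve^{1-1/\kappa}.
\]
Lemma \ref{L3} finishes the proof.\qed

\section{Weak averaging convergence rate}\label{s5}

Assume H1--H4. We choose parameters as follows:
\[
(q,\omega)=\begin{cases}(2,1),&\kappa>2,\\(\kappa-|\log\ve|^{-1},\,|\log\ve|^{-1}),&\kappa\le2,\end{cases}
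\qquad\Lambda=\begin{cases}1,&\kappa\ne2,\\1/\omega,&\kappa=2.\end{cases}
\]
Fix also $q_0\in(1,\min\{\kappa,2\})$; for small $\ve$ we have $q\ge q_0$. Constants below do not depend on $q$ or $\omega$. By Section \ref{s4} and the definition of $w_\kappa$,
\begin{gather}
\Lambda\,\EE\cN(D)^q\lesssim\Lambda\omega^{-1}\ve^{q-1}\Theta_0^q\lesssim w_\kappa(\ve)\Theta_0^2,\qquad\omega^{-2}\ve^{q/2}\lesssim w_\kappa(\ve),\label{budget}\\
\|\cN(X)\|_{L^q}+\sup_{t\le T}\|\Theta_t\|_{L^{q_0}}\lesssim\Theta_0 .\label{apriori}
\end{gather}
In the next three lemmas the fast equation is taken with $\ve=1$ and continuous deterministic inputs.

\begin{lemma}\label{L4}
For $i,k\in\{0,1\}$ let $Y^{ik}$ solve the fast equation with input $h^{ik}$ and an integrable initial value. Write $\square f=f^{11}-f^{10}-f^{01}+f^{00}$, and suppose that $\square h=0$. Put
\begin{align*}
u_j&=|Y^{10}_j-Y^{00}_j|+\sup_{[j,j+1]}|h^{10}-h^{00}|,\\
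v_j&=|Y^{01}_j-Y^{00}_j|+\sup_{[j,j+1]}\|h^{01}-h^{00}\|_\delta .
\end{align*}
Then for integers $n\ge1$,
\[
\EE|\square Y_n|+\EE|\square F_1(h_n,Y_n)|\lesssim e^{-cn}\EE|\square Y_0|+\sum_{j=0}^{n-1}e^{-c(n-j)}\EE[u_j\min\{1,v_j\}] .
\]
\end{lemma}

\begin{proof}
Write $U^{ik}=(h^{ik},Y^{ik})$ and $\rho=|U^{10}-U^{00}|\min\{1,\|U^{01}-U^{00}\|_\delta\}$. By H1 and H4, each $F\in\{F_1,F_2,G_2\}$ satisfies
\[
\big|\square F(U)-[F(h^{11},Y^{11})-F(h^{11},Y^{11}-\square Y)]\big|\lesssim\rho .
\]
So $\rho$ controls $\square Y$, by \eqref{mean} and \eqref{pert}. On a unit interval, the Lipschitz condition and the mild formula give
\[
\EE\Big[\sup_{[j,j+1]}|U^{10}-U^{00}|^2\Big|\sG_j\Big]\lesssim u_j^2,\qquad\EE[\|U_t^{01}-U_t^{00}\|_\delta^2|\sG_j]\lesssim(t-j)^{-\delta}v_j^2
\]
for $j<t\le j+1$; here we used $\delta<1$. By the Cauchy--Schwarz inequality,
\[
\EE\Big[\rho_{j+1}+\Big(\int_j^{j+1}\rho_t^2dt\Big)^{1/2}\Big|\sG_j\Big]\lesssim u_j\min\{1,v_j\}.
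\]
Now apply Lemma \ref{L1} and split its integral into unit intervals.
\end{proof}

\begin{lemma}\label{L5}
For $x\in H$ and $h,k\in H^\delta$, the second differences of $\xi$ and $\bar F_1$ at the points $x,x+h,x+k,x+h+k$ satisfy
\begin{equation}\label{second}
\EE|\square\xi|+|\square\bar F_1|\lesssim\Lambda(\|h\|_\delta+\|k\|_\delta)^q .
\end{equation}
For every $H^\delta$-valued random variable $\zeta$ with $\EE|\zeta|<\infty$,
\begin{align}
|\EE\bar F_1(x+\zeta)-\bar F_1(x)|&\lesssim|\EE\zeta|+\Lambda\,\EE\|\zeta\|_\delta^q,\label{JF}\\
|\EE G_1(x+\zeta)-G_1(x)|&\lesssim|\EE\zeta|+\EE[|\zeta|\|\zeta\|_\delta^{q-1}].\label{JG}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{Lq} to the difference of two frozen solutions started at $0$, and let $t\to\infty$. This gives
\begin{equation}\label{xiq}
\EE|\xi(x+h)-\xi(x)|^q\lesssim\omega^{-1}|h|^q .
\end{equation}
For $\kappa<2$ we instead average \eqref{Nphi} over a long time interval, with $\lambda=1$ and $a=|h|$. This bounds $\EE\psi(|\xi(x+h)-\xi(x)|)$ by $C\min\{|h|,|h|^\kappa\}$. Since $\psi(u)\le u^q$, in all cases
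\[
\EE\psi(|\xi(x+h)-\xi(x)|)\lesssim\Lambda|h|^q .
\]
Apply Lemma \ref{L4} to the four stationary solutions and let $n\to\infty$. As $u\min\{1,v\}\le\psi(u)+\psi(v)$ and $\psi(u+v)\le4\psi(u)+4\psi(v)$, we obtain \eqref{second}.

Put $d_j=2^j[\bar F_1(x+2^{-j}h)-\bar F_1(x)]$. By \eqref{second}, $|d_j-d_{j+1}|\lesssim\Lambda2^{-j(q-1)}\|h\|_\delta^q$. So $d_j$ has a limit $\ell(h)$, and $|d_0-\ell(h)|\lesssim\Lambda\|h\|_\delta^q$. The map $\ell$ is additive by \eqref{second}, and $|\ell(h)|\lesssim|h|$. It therefore extends to a bounded linear map on $H$, which proves \eqref{JF}. For $G_1$ the same argument, with H4 in place of \eqref{second}, gives a remainder at most $C|h|\min\{1,\|h\|_\delta\}$. This proves \eqref{JG}.
\end{proof}

Let $n\ge0$ be an integer and $h:[-n,0]\to H$ a continuous path. Start the fast equation with input $h$ from $y$ at time $-n$, and put $B_n(h,y)=\EE F_1(h_0,Y_0)$. Define
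\[
\bar B_n(h)=\int B_n(h,y)\mu^{h_{-n}}(dy),\qquad\gamma_n=B_n-\bar B_n,\qquad\Gamma_n=\bar B_n-\bar B_{\lfloor n/2\rfloor}.
\]
Paths are restricted to a shorter interval when needed. Note that $\gamma_0(h,y)=b(h_0,y)$.

\begin{lemma}\label{L6}
With suprema taken over $[-n,0]$,
\begin{align}
|\gamma_n(h,y)|&\lesssim e^{-cn}(1+|y|+|h_{-n}|),\label{g1}\\
|\gamma_n(h,y)-\gamma_n(h,y')|&\lesssim e^{-cn}|y-y'|,\label{g2}\\
|\gamma_n(h,y)-\gamma_n(h',y)|&\lesssim e^{-cn}(1+|y|+|h_{-n}|)^{1-1/q_0}\sup|h-h'| .\label{g3}
\end{align}
For $n\ge1$, $x\in H$ and a continuous path $w$ in $H^\delta$,
\begin{align}
|\Gamma_n(x+w)|&\lesssim e^{-cn}\sup|w|,\label{G1}\\
|\Gamma_n(x+w)+\Gamma_n(x-w)|&\lesssim\omega^{-1}e^{-c\omega n}\sup\|w\|_\delta^q .\label{G2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $B_n(h,\cdot)$ has Lipschitz constant $Ce^{-cn}$. With \eqref{xi} this gives \eqref{g1} and \eqref{g2}.

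Estimate \eqref{g3} is clear for $n=0$, so let $n\ge1$. Replacing $\mu^{h'_{-n}}$ by $\mu^{h_{-n}}$ in $\bar B_n(h')$ costs at most $Ce^{-cn}\sup|h-h'|$, by \eqref{xi}. It remains to integrate
\[
B_n(h,y)-B_n(h',y)-B_n(h,y')+B_n(h',y')
\]
against $\mu^{h_{-n}}(dy')$. We use Lemma \ref{L4}, with the first index changing the input and the second changing the initial value. After elapsed time $j$, \eqref{Lq} gives $\|u_j\|_{L^{q_0}}\lesssim\sup|h-h'|$, and Lemma \ref{L1} gives $\EE v_j\lesssim e^{-cj}|y-y'|$. Now \eqref{g3} follows from
\[
\EE[u_j\min\{1,v_j\}]\le\|u_j\|_{L^{q_0}}(\EE v_j)^{1-1/q_0}.
\]

Let $m=\lfloor n/2\rfloor$ and $w'_t=w_{t\vee(-m)}$. By invariance,
\[
\Gamma_n(x+w)=\bar B_n(x+w)-\bar B_n(x+w').
\]
The two inputs agree on $[-m,0]$, so Lemma \ref{L1} and \eqref{xi} give \eqref{G1}.

For \eqref{G2} take
\[
h^{00}=x-w,\qquad h^{10}=x-w',\qquad h^{01}=x+w',\qquad h^{11}=x+w .
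\]
Then $\square h=0$, and the left side of \eqref{G2} equals $|\square\bar B_n(h)|$. Start the four solutions at time $-n$ from $\xi(h^{ik}_{-n})$, built from the earlier noise. Put $\alpha=\sup\|w\|_\delta$. By \eqref{second}, $\EE|\square Y_{-n}|\lesssim\omega^{-1}\alpha^q$. Since $h^{10}=h^{00}$ on $[-m,0]$, \eqref{Lq} and \eqref{xiq} give, for $-n\le j<0$,
\[
\|v_j\|_{L^q}\lesssim\omega^{-1/q}\alpha,\qquad\|u_j\|_{L^q}\lesssim\omega^{-1/q}\alpha\,e^{-c\omega(j+m)_+}.
\]
Hence $\EE[u_j\min\{1,v_j\}]\le\EE[u_jv_j^{q-1}]\lesssim\omega^{-1}\alpha^qe^{-c\omega(j+m)_+}$. In Lemma \ref{L4} these terms carry the weights $e^{-c|j|}$. Splitting the sum at $j=-m/2$ proves \eqref{G2}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Put $\Theta_*=1+\|x\|_\eta+|y|$. In the first two steps we prove
\begin{equation}\label{bias}
\EE\sup_{t\le T}|\tE I_t|\lesssim\Theta_*^2\,\omega^{-2}\ve^{q/2}.
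\end{equation}

\textbf{Step 1.} Let $n$ range over $\{0,1,2,4,8,\dots\}$. For $s\ge n\ve$ put $r=s-n\ve$ and
\begin{equation}\label{hsn}
\begin{aligned}
h^{s,n}_u&=X_r+G_1(X_r)(W^1_{s+\ve u}-W^1_r),\qquad u\in[-n,0],\\
e_{s,n}&=\sup_{u\in[-n,0]}|X_{s+\ve u}-h^{s,n}_u| .
\end{aligned}
\end{equation}
Put $T_{s,n}=\gamma_n(h^{s,n},Y_r)$, so that $T_{s,0}=b(U_s)$.

For $n\ge1$ let $m=\lfloor n/2\rfloor$. Run the fast equation (now with parameter $\ve$) from $Y_r$ at time $r$, with input $t\mapsto h^{s,n}_{(t-s)/\ve}$. Let $\hat Y$ be its value at time $s-m\ve$. Given $\sigma(W^1)\vee\sF_r$, the input and the initial value are fixed. So the Markov property gives
\[
\tE\gamma_m(h^{s,n},\hat Y)=\tE[B_n(h^{s,n},Y_r)-\bar B_m(h^{s,n})]=\tE[T_{s,n}+\Gamma_n(h^{s,n})] .
\]
Set $E_{s,n}=T_{s,m}-\gamma_m(h^{s,n},\hat Y)$, and let $n(s)$ be the largest admissible $n$ with $n\ve\le s$. Telescoping yields
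\begin{equation}\label{tele}
\tE b(U_s)=\tE\Big[T_{s,n(s)}+\sum_{1\le n\le n(s)}\big(E_{s,n}+\Gamma_n(h^{s,n})\big)\Big].
\end{equation}
By \eqref{g1} and \eqref{apriori}, $\EE|T_{s,n(s)}|\lesssim\Theta_0e^{-cs/\ve}$, whose integral is $O(\ve\Theta_0)$.

Lemma \ref{L1} gives $\EE|Y_{s-m\ve}-\hat Y|\lesssim\EE e_{s,n}$. Also $|h^{s,m}-h^{s,n}|\le e_{s,m}+e_{s,n}$ on $[-m,0]$. By \eqref{g2}, \eqref{g3} and H\"older's inequality,
\[
\EE|E_{s,n}|\lesssim e^{-cn}\Theta_0\|e_{s,m}+e_{s,n}\|_{L^{q_0}}.
\]
Lemma \ref{A3} now shows that $\sum_n\int_{n\ve}^T\EE|E_{s,n}|ds\lesssim\Theta_*^2\,\ve$.

\textbf{Step 2.} Fix $n\ge1$ with $l:=n\ve\le T$. Put $\zeta_s=\Gamma_n(h^{s,n})$ and $\zeta'_s=\EE[\zeta_s|\sF_{s-l}]$. Given $\sF_{s-l}$, the path $h^{s,n}-X_{s-l}$ has a symmetric law. So \eqref{G2} and H4 give
\[
|\zeta'_s|\lesssim\omega^{-1}e^{-c\omega n}l^{q/2}(1+\|X_{s-l}\|_1)^q .
\]
By \eqref{apriori}, $\int_l^T\EE|\zeta'_s|ds\lesssim\Theta_0^2\,\omega^{-1}e^{-c\omega n}l^{q/2}$.

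Next, \eqref{G1} gives $\|\zeta_s\|_{L^q}\lesssim\Theta_0e^{-cn}\sqrt l$. For each $u\in[0,l)$, the variables $J_s(\zeta_s-\zeta_s')$ with $s=u+l,u+2l,\ldots\le T$ are martingale differences. There are at most $T/l$ of them. Apply BDG, use $q\le2$, and integrate in $u$. We get
\[
\EE\sup_{l\le t\le T}\Big|\int_l^tJ_s(\zeta_s-\zeta'_s)ds\Big|\lesssim\Theta_0e^{-cn}l^{3/2-1/q}\lesssim\Theta_0e^{-cn}l^{q/2},
\]
because $3/2-1/q\ge q/2$ for $q\in[1,2]$. The sum of $e^{-c\omega n}n^{q/2}$ over dyadic $n$ is at most $C/\omega$. Together with Step 1 and \eqref{tele}, this proves \eqref{bias}.

\textbf{Step 3.} Apply $\tE$ to \eqref{lift}. It commutes with the integral against $W^1$, since $W^2$ is independent of $W^1$. Use \eqref{JF} and \eqref{JG} conditionally on $W^1$, with $x=\bar X_s$ and $\zeta=D_s$. Note that $|\tE D_s|\le|\tE\mathbf D_s|$ and
\[
\int_0^T\|D_s\|_\delta^qds+\Big(\int_0^T|D_s|^2\|D_s\|_\delta^{2(q-1)}ds\Big)^{1/2}\lesssim\cN(D)^q .
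\]
Minkowski's inequality and Lemma \ref{A1} with $p=1$ give
\[
\EE\sup_{t\le T}|\tE\mathbf D_t|\lesssim\EE\sup_{t\le T}|\tE I_t|+\Lambda\,\EE\cN(D)^q .
\]
So \eqref{weak} follows from \eqref{bias} and \eqref{budget}. Finally,
\[
|\Phi(X)-\Phi(\bar X)-D\Phi(\bar X)\cdot D|\lesssim\psi(\cN(D))\le\cN(D)^q ,
\]
and $D\Phi(\bar X)$ is bounded and $\sigma(W^1)$-measurable. Applying $\tE$ and using \eqref{weak} and \eqref{budget} proves the last assertion.\qed

\section{Optimality of the rates}\label{s6}

Take $\lambda_1=\lambda_2=1$, $\sigma^2=2/(\kappa-1)$ and $\chi(u)=\sqrt{1+u^2}-1$. With $x_k=\langle x,e_k\rangle$, let
\begin{gather*}
F_1(x,y)=(x_1+y_1-1)e_1+(x_2+\chi(y_2))e_2,\qquad G_1=0,\\
F_2(x,y)=e_1+x_1e_2,\qquad G_2(x,y)v=\sigma\langle v,e_1\rangle y .
\end{gather*}
Then $Q_q(x;y,y')=-2\|y-y'\|_1^2+(q-1)\sigma^2|y-y'|^2$, so H1--H4 hold. Also $\theta=2-\sigma^2$ and $L_{G_2}=\sigma$, so $2+\theta/L_{G_2}^2=\kappa$. Start from $(0,e_1)$ and let $\beta$ be the first coordinate of $W^2$. Only two coordinates of each component move:
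\begin{align*}
dX^1&=(Y^1-1)dt,&\ve\,dY^1&=(1-Y^1)dt+\sigma\sqrt\ve\,Y^1d\beta,\\
dX^2&=\chi(Y^2)dt,&\ve\,dY^2&=(X^1-Y^2)dt+\sigma\sqrt\ve\,Y^2d\beta .
\end{align*}
The process $V_t=Y^1_{\ve t}$ is a positive ergodic diffusion with $\EE V_t=1$, and its law does not depend on $\ve$. Its invariant law $\nu$ has mean $1$ and density proportional to $z^{-\kappa-1}e^{-(\kappa-1)/z}$. The measure $\mu^x$ is the image of $\nu$ under $z\mapsto z(e_1+x_1e_2)$. Hence $\bar X=0$.

Let $\mathcal E_t=\exp(\sigma\tilde\beta_t-(1+\sigma^2/2)t)$, where $\tilde\beta_t=\ve^{-1/2}\beta_{\ve t}$. Then $V\ge\mathcal E$, and changing $V_0$ by $a$ changes $V$ by $a\mathcal E$. The variable $\int_0^\infty\mathcal E_tdt$ has law $\nu$ \cite{Du}. It\^o's formula gives
\begin{gather}
dV^\kappa=\kappa V^{\kappa-1}dt+\kappa\sigma V^\kappa d\tilde\beta,\label{Vk}\\
X^1_t=M_t-\ve(Y^1_t-1),\qquad M_t=\sigma\sqrt\ve\int_0^tY^1_sd\beta_s .\label{XM}
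\end{gather}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Write $r=r_\kappa(\ve)$. In the first two steps we show that
\begin{equation}\label{low}
\EE|X^1_t|\ge cr\qquad\text{for }t\in[T/4,T],
\end{equation}
which contains (i).

\textbf{Step 1 ($\kappa\ge2$).} Put $R=\ve^{-1/4}$ and $\nu_R=\int(z\wedge R)^2\nu(dz)$. Then $\nu_R\ge cr^2/\ve$. Apply Theorem \ref{T1} to the system in which the first coordinate of $F_1$ is replaced by $x_1+(|y_1|\wedge R)^2/R$. Its Lipschitz constant is bounded independently of $R$, so
\[
\EE\Big|\int_0^t(Y^1_s\wedge R)^2ds-t\nu_R\Big|\lesssim Rr\longrightarrow0 .
\]
Thus $\langle M\rangle_t\ge cr^2$ with probability at least $1/2$. Fix $1<p<p'<\kappa$. By BDG and Doob's inequality, $\|M_t\|_{L^p}\ge cr$. By \eqref{XM} and \eqref{Lq}, also $\|X^1_t\|_{L^p}\ge cr$. Theorem \ref{T1} gives $\|X_t^1\|_{L^{p'}}\lesssim r$. Interpolating between $L^1$ and $L^{p'}$ proves \eqref{low}.

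\textbf{Step 2 ($\kappa<2$).} Let $K\ve^{-1/\kappa}\le R\le1/\ve$, with $K\ge1$ fixed below. Put $n=T/(8\ve)$, and let $T_R$ be the time at which $V$ hits $R$. By \eqref{Vk},
\[
\kappa\,\EE\int_0^{T_R\wedge n}V_s^{\kappa-1}ds\le\EE V^\kappa_{T_R\wedge n}\le R^\kappa\PP(T_R\le n)+R^{\kappa-1}.
\]
If $\PP(T_R\le n)\le1/2$, the left side is at least $cn$ by the ergodic theorem. Moreover $R^{\kappa-1}=o(n)$. In either case, therefore, $\PP(T_R\le n)\ge c\ve^{-1}R^{-\kappa}$.

On $\{T_R\le n\}$, linearity and the strong Markov property give
\[
X^1_t=X^1_{\ve T_R}+X'+\ve(R-1)\int_0^{t/\ve-T_R}\mathcal E'_sds .
\]
Given $\sF_{\ve T_R}$, the process $\mathcal E'$ is a copy of $\mathcal E$, and $X'$ is a copy of $X^1$ at time $t-\ve T_R$. The last integral has upper limit at least $n$, so it differs from a variable of law $\nu$ by at most $e^{-n}$ in $L^1$. Since $\nu$ has a bounded density, there is $c_1\in(0,1)$ such that this integral falls in any given interval of length $8c_1$ with conditional probability at most $1/2$.

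By Theorem \ref{T1} and $\ve R\ge Kr$, we can fix $K$ so large that $|X'|>c_1\ve R$ has conditional probability at most $1/4$. Hence $|X^1_t|>c_1\ve R$ with conditional probability at least $1/4$. Writing $u=c_1\ve R$, we obtain
\[
\PP(|X^1_t|>u)\ge c\,\ve^{\kappa-1}u^{-\kappa},\qquad c_1Kr\le u\le c_1 .
\]
This implies \eqref{low}, and also
\begin{equation}\label{lowlog}
\EE(|X^1_t|\wedge1)^\kappa\ge c\,\ve^{\kappa-1}|\log\ve| .
\end{equation}

\textbf{Step 3.} We prove (ii) for $\phi(x)=\chi(x_1)+x_2$. We have
\[
\EE\phi(X_T)-\phi(0)=\EE\chi(X^1_T)+\int_0^T\EE\chi(Y^2_t)dt,
\]
and both terms are nonnegative. If $\kappa>2$, the first is at least $c\ve$ by \eqref{low} and Jensen's inequality.

Let $\kappa\le2$. The function $\bar\chi(u)=\int\chi(uz)\nu(dz)$ is even and convex. The density of $\nu$ shows that $\bar\chi(u)\ge c(|u|\wedge1)^\kappa$, and that $\bar\chi(u)\ge cu^2\log(1/|u|)$ for small $u$ when $\kappa=2$. We use \eqref{lowlog} if $\kappa<2$, and \eqref{low} with Jensen's inequality if $\kappa=2$. In both cases
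\[
\EE\bar\chi(X^1_s)\ge c\,w_\kappa(\ve),\qquad s\in[T/4,T].
\]
For $t\in[T/2,T]$ put $l=C\ve|\log\ve|$ with $C$ large, and $s=t-l$. Let $\tilde V$ solve the equation of $Y^1$ on $[s,t]$, from an independent initial value of law $\nu$. Then $\tilde V_t$ has law $\nu$ and is independent of $X^1_s$. Moreover $X^1_s\tilde V$ solves the equation of $Y^2$ with the constant input $X^1_s$. By Lemma \ref{L1},
\[
\EE|Y^2_t-X^1_s\tilde V_t|\lesssim e^{-cl/\ve}+\EE\sup_{[s,t]}|X^1-X^1_s|\lesssim\ve|\log\ve|=o(w_\kappa(\ve)).
\]
Thus $\EE\chi(Y^2_t)\ge c\,w_\kappa(\ve)$, which proves (ii).

\textbf{Step 4.} By \eqref{Vk}, \eqref{Lq} and the ergodic theorem, $ct\le\EE V_t^\kappa\le Ct$ for large $t$. For $p>\kappa$,
\[
\EE V_t^p\ge\EE\mathcal E_t^p=e^{p(p-\kappa)t/(\kappa-1)}.
\]
Put $\eta_j=\int_j^{j+1}V_sds$ for integers $0\le j\le T/\ve-1$. Since $\EE[\eta_j|\sF_{\ve j}]\ge V_j/2$, we get $\sum_j\EE\eta_j^\kappa\ge c\ve^{-2}$, and $\sum_j\EE\eta_j^p\ge e^{c/\ve}$ for $p>\kappa$. The inequality $(X^1_T+T)^p\ge\ve^p\sum_j\eta_j^p$ proves (iii) for $p>\kappa$ and for $p=\kappa<2$.

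If $p=\kappa\ge2$, then $\langle M\rangle_T^{\kappa/2}\ge(\sigma\ve)^\kappa\sum_j\eta_j^\kappa$. So $\|M_T\|_{L^\kappa}\ge c\ve^{1-2/\kappa}$ by BDG and Doob's inequality. On the other hand $\ve\|Y^1_T-1\|_{L^\kappa}\lesssim\ve^{1-1/\kappa}$. Now (iii) follows from \eqref{XM}.\qed

\begin{remark}
The range $\kappa>1$ cannot be extended. The equation $dV=dt+V\,d\tilde\beta$ satisfies $Q_1=0$, and its invariant density is proportional to $z^{-2}e^{-2/z}$. The mean is infinite, so $\int_0^TV_{t/\ve}dt\to\infty$ and there is no averaged equation. Nor can H4 be dropped from Theorem \ref{T2}. If $\chi(y_2)$ is replaced by $|x_1|$ in the example, then \eqref{low} shows that the weak error for $\phi(x)=x_2$ is at least $c\,r_\kappa(\ve)$.
\end{remark}

\section{Appendix}

We collect a form of Gronwall's inequality, a stability estimate for \eqref{sys}, and the approximation of $X$ by Brownian paths.

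\begin{lemma}\label{A1}
Let $p\ge1$ and
\[
\Xi_t=R_t+\int_0^tJ_sf_sds+\int_0^tJ_sg_sdW^1_s,
\]
where $|f|\le C|\Xi|+f^0$ and $|g|\le C|\Xi|+g^0$. If $\sup_{t\le T}|\Xi_t|\in L^p$, then
\[
\Big\|\sup_{t\le T}|\Xi_t|\Big\|_{L^p}\lesssim\Big\|\sup_{t\le T}|R_t|+\int_0^Tf^0_sds+\Big(\int_0^T(g^0_s)^2ds\Big)^{1/2}\Big\|_{L^p}.
\]
The constant is uniform for bounded $p$ and bounded $T$.
\end{lemma}

\begin{proof}
Let $m(t)=\|\sup_{s\le t}|\Xi_s|\|_{L^p}$, and let $m_0$ be the right side. For $l\le1$, BDG gives $m(t+l)\le Cm_0+Cm(t)+C\sqrt l\,m(t+l)$. Choose $l$ with $C\sqrt l\le1/2$ and iterate.
\end{proof}

\begin{lemma}\label{A2}
Assume H1 and H2. Let $(X,Y)$ and $(X',Y')$ solve \eqref{sys} from $(x,y)$ and $(x',y')$. For $t\le1$,
\begin{align*}
\EE(|X_t-X_t'|+|Y_t-Y'_t|)&\lesssim|x-x'|+(\ve+e^{-ct/\ve})|y-y'|,\\
\EE\Theta_t&\lesssim1+|x|+(\ve+e^{-ct/\ve})|y| .
\end{align*}
\end{lemma}

\begin{proof}
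Put $m(t)=\EE\sup_{s\le t}|X_s-X'_s|$. Lemma \ref{L1} gives $\EE|Y_t-Y'_t|\lesssim e^{-ct/\ve}|y-y'|+m(t)$. Applying Lemma \ref{A1} to the lift of $X-X'$, we find
\[
m(t)\lesssim|x-x'|+\ve|y-y'|+\int_0^tm(s)ds .
\]
Gronwall's inequality proves the first bound. The second is proved in the same way, with $m(t)=1+\EE\sup_{s\le t}|X_s|$.
\end{proof}

\begin{lemma}\label{A3}
In the setting of Section \ref{s5}, the errors defined in \eqref{hsn} satisfy, for $n\ve\le T$,
\[
\int_{n\ve}^T\|e_{s,n}\|_{L^{q_0}}ds\lesssim n\ve\,(1+\|x\|_\eta+|y|).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{AX}
\int_0^T\|AX_t\|_{L^{q_0}}dt\lesssim1+\|x\|_\eta+|y| .
\end{equation}
We treat the three terms of the mild formula separately. First, $|Ae^{tA}x|\lesssim t^{-1+\eta/2}\|x\|_\eta$. Second, de Simon's maximal regularity theorem \cite{dS} states that $f\mapsto A\int_0^\cdot e^{(\cdot-s)A}f_sds$ is bounded on $L^p(0,T;H)$ for $1<p<\infty$. We apply it pathwise with $p=q_0$ and use \eqref{apriori}. Third, apply BDG to the lift of $Z_t=\int_0^te^{(t-s)A}(-A)^{1/2}G_1(X_s)dW^1_s$. By H4 and \eqref{apriori},
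\[
\Big\|\Big(\int_0^T\|Z_t\|_1^2dt\Big)^{1/2}\Big\|_{L^{q_0}}\lesssim1+\|\cN(X)\|_{L^{q_0}}\lesssim\Theta_0 .
\]
Since $q_0\le2$, this proves \eqref{AX}.

Put $l=n\ve$, $r=s-l$ and $\pi_s=\int_r^s\|AX_t+F_1(U_t)\|_{L^{q_0}}dt$. By \eqref{AX}, the slow equation holds in integrated form in $H$. Two applications of BDG give
\[
\Big\|\sup_{[r,s]}|X-X_r|\Big\|_{L^{q_0}}\lesssim\pi_s+\sqrt l\,\Theta_0,\qquad
\|e_{s,n}\|_{L^{q_0}}\lesssim\pi_s+\sqrt l\,(\pi_s+\sqrt l\,\Theta_0).
\]
Finally, $\int_l^T\pi_sds\lesssim l(1+\|x\|_\eta+|y|)$ by Fubini's theorem and \eqref{AX}.
\end{proof}

\end{document}
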